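# Necessary and sufficient conditions for Calderón–Zygmund decompositions of Sobolev functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badr and Bernicot obtained a Calderón–Zygmund decomposition on doubling manifolds, with good part in $W^{1,r}$, for exponents $q\le p<r$. We show that their hypotheses force the classical Poincaré inequality. Hence the good part can be taken Lipschitz and the restriction $p<r$ disappears. We then go beyond the Poincaré inequality. On any complete manifold of infinite volume, the decomposition, stated without balls, is an open condition in $p$. For $1<p<2$ and $r=2$ it is equivalent to the reverse Riesz inequality. That inequality is therefore open-ended, follows from its weak-type form, and is invariant under bi-Lipschitz changes of the metric.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian manifold without boundary, with $\mu(M)=\infty$. Functions are real, $\Delta\ge0$ is the Laplacian, $\mathcal M$ is the uncentred maximal operator, and $\mathcal M_qh=(\mathcal M|h|^q)^{1/q}$. We use the following conditions only where stated:

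- (D): $\mu(2B)\le C_D\,\mu(B)$ for all balls $B$.
- (DUE): the heat kernel satisfies $p_t(x,x)\lesssim\mu(B(x,\sqrt t))^{-1}$.
- $(R_p)$: $\nabla\Delta^{-1/2}$ is bounded on $L^p$.
- $(RR_p)$: $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p$ for $f\in C_c^\infty(M)$.

We say that $M$ has the *$(p,r)$ ball decomposition* if, for every $f\in W^{1,p}(M)$ and $\alpha>0$, one can write $f=g+\sum b_i$ with $b_i$ supported in balls $Q_i$ of bounded overlap and

$$
\begin{gathered}
\sum\mu(Q_i)\lesssim\alpha^{-p}\|\nabla f\|_p^p,\qquad \|\nabla b_i\|_p\lesssim\alpha\,\mu(Q_i)^{1/p},\\
\|\nabla g\|_r\lesssim\alpha^{1-p/r}\|\nabla f\|_p^{p/r},\qquad \|\nabla g\|_{L^r(\cup Q_i)}\lesssim\alpha\,\mu(\cup Q_i)^{1/r}.
\end{gathered}\tag{1.1}
$$

The inhomogeneous version has full Sobolev norms throughout.

### Known results

Auscher [1] proved (1.1) with $r=\infty$ on $\mathbb R^n$. Auscher–Coulhon [2] and Badr [3] extended it to all $p\ge q$ on doubling manifolds with an $L^q$ Poincaré inequality.

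Badr and Bernicot [4] replaced mean values by abstract operators $A_Q$. Fix $1\le q<r\le\infty$ and $\sigma\in\{0,1\}$, and put

$$\langle h\rangle_{q,B}=\mu(B)^{-1/q}\|h\|_{L^q(B)},\qquad [h]_B=\sup_{s\ge1}\langle h\rangle_{q,sB}.$$

Under (D), $[h]_B\simeq\inf_B\mathcal M_qh$. With $h=|\nabla f|+\sigma|f|$, their hypotheses are (D) and

$$
\begin{gathered}
\langle f-A_Qf\rangle_{q,Q}\lesssim r_Q[h]_Q,\qquad \langle|\nabla A_Qf|+\sigma|A_Qf|\rangle_{r,Q}\lesssim[h]_Q,\\
\langle A_Qf-A_{Q'}f\rangle_{r,NQ}\lesssim r_Q[h]_Q\quad\text{for }Q\subset Q'\subset NQ .
\end{gathered}\tag{1.2}
$$

Here $N\ge2$, as their proof requires. They conclude the $(p,r)$ ball decomposition for $q\le p<r$, with the $b_i$ estimated in $W^{1,q}$. The case $\sigma=1$ is their main theorem [4, Theorem 3.3], and $\sigma=0$ is its homogeneous version.

A principal application is $(RR_p)$ for $p<2$. This inequality can fail [6]. Sufficient conditions appear in [2, 4] and, more recently, in work of Devyver–Russ [8] and He [11, 12], who combine local estimates with Hardy inequalities. Chen, Jiang, Li and Li [7], following Ouyang, Spector and Stockdale [16], proved $(R_p)$ for $1<p\le2$ on every complete manifold. By duality, $(RR_p)$ always holds for $p\ge2$. I know of no earlier necessary and sufficient condition for the decomposition on general manifolds.

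### New results

The first theorem strengthens the conclusion of [4] under the same hypotheses.

**Theorem A.** *Assume (D) and (1.2) for some $1\le q<r\le\infty$. More generally, assume (D) and condition (H) of Section 6. Then*

$$\|f-f_B\|_{L^q(B)}\le C\,r_B\|\nabla f\|_{L^q(CB)}\tag{1.3}$$

*for all balls if $\sigma=0$, and for all balls of radius at most some $\rho_0>0$ if $\sigma=1$.*

*Consequently the $(p,\infty)$ ball decomposition (inhomogeneous if $\sigma=1$) holds for every $q\le p<\infty$. If $\sigma=0$ and $q>1$, it holds for $q-\varepsilon<p<\infty$, for some $\varepsilon>0$.*

Thus no choice of operators in (1.2) reaches beyond the Poincaré inequality. To go further, for $1<r\le\infty$ define

$$E_r(f,\lambda)=\inf_{g\in W^{1,1}_{\rm loc}}\Big(\mu\{f\ne g\}+\lambda^{-r}\|\nabla g\|_r^r\Big).$$

For $r=\infty$, the last term means $0$ if $\|\nabla g\|_\infty\le\lambda$ and $\infty$ otherwise. For $1<p<r$, the ball-free form of (1.1) is

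$$E_r(f,\lambda)\le K\lambda^{-p}\|\nabla f\|_p^p\qquad(f\in C_c^\infty(M),\ \lambda>0).\tag{$CZ_{p,r}$}$$

Theorems B and C assume no doubling, Poincaré inequality or heat kernel bound.

**Theorem B.** *If $(CZ_{p,r})$ holds, there are $\varepsilon,C>0$, depending only on $p,r,K$, such that for $|s-p|\le\varepsilon$,*

$$\sum_{k\in\mathbb Z}2^{ks}E_r(f,2^k)\le C\|\nabla f\|_s^s\qquad(f\in W^{1,s}(M)).\tag{1.4}$$

*In particular $(CZ_{s,r})$ holds for these $s$.*

Let $\mathcal S_r$ be the space of bounded $f$ with $\mu\{f\ne0\}<\infty$ and $\nabla f\in L^r$.

**Theorem C.**

*(a) For $1<p<2$ and $f\in\mathcal S_2$, with constants depending only on $p$,*

$$\|\Delta^{1/2}f\|_p^p\simeq\sum_{k\in\mathbb Z}2^{kp}E_2(f,2^k).\tag{1.5}$$

*(b) For $1<p<2$, the following are equivalent:*

1. *$(CZ_{p,2})$;*
2. *$(RR_s)$ for all $s$ in a neighbourhood of $p$;*
3. *$(RR_p)$;*
4. *$\|\Delta^{1/2}f\|_{L^{p,\infty}}\lesssim\|\nabla f\|_p$ for $f\in C_c^\infty(M)$.*

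*(c) $(CZ_{2,r})$ holds for some $r>2$ if and only if $(R_s)$ holds for some $s\in(2,\infty)$.*

Replacing the metric by a uniformly equivalent one changes $E_r$, for $r<\infty$, by a bounded factor. So for $1<p<2$ it changes $\|\Delta^{1/2}f\|_p$ by a bounded factor and preserves $(RR_p)$. It also preserves the property that $(R_s)$ holds for some $s>2$. Part (c) extends the theorem of [2] that (D) and the $L^2$ Poincaré inequality imply this property.

Finally, we recover the balls.

**Theorem D.** *Let $2\le r\le\infty$ and $1<p<r$. Assume (D), and also (DUE) if $r<\infty$. Then $(CZ_{p,r})$ is equivalent to the $(p,r)$ ball decomposition. In particular, under (D) and (DUE), for $1<p<2$ the $(p,2)$ ball decomposition holds if and only if $(RR_p)$ holds.*

Section 7 gives a surface where Theorem D applies although no operators satisfy the homogeneous hypotheses (1.2) with $q\le p$.

**Credit for methods.** Averaging many truncations, as in Section 3, is an idea of Keith and Zhong [14], who work with doubling and Poincaré inequalities. Lemma 4.1 adapts the obstacle decomposition of [16, 7]. The test function in the proof of Theorem C(c) follows Lewis [15]. Section 6 uses De Giorgi iteration and Maz'ya's truncation method.

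## 2. Preliminaries

We use freely that $\nabla f=\nabla g$ a.e. on $\{f=g\}$, and that $C_c^\infty(M)$ is dense in $W^{1,p}(M)$ for $p<\infty$.

**Lemma 2.1.**

*(a) $E_r(f,\lambda)$ is nonincreasing in $\lambda$, and $E_r(f_1+f_2+f_3,3\lambda)\le\sum_iE_r(f_i,\lambda)$.*

*(b) If $f_n\to f$ a.e., then $E_r(f,\lambda)\le\liminf E_r(f_n,\lambda)$. The infimum defining $E_r$ is attained when finite.*

*(c) $(CZ_{p,r})$ extends to all $f\in W^{1,p}(M)$, and implies $(CZ_{p,t})$ for $p<t<r$.*

*Proof.* Part (a) follows by adding competitors and using convexity.

For (b), assume $E_r(f_n,\lambda)\to L<\infty$ and choose near-minimizers $g_n$. Take a bounded set $V$ with $\mu(V)>L+3$. For some constant $c$ and all large $n$, we have $\mu(V\cap\{|f_n|>c\})\le1$ and $\mu\{f_n\neq g_n\}\le L+1$. So $|g_n|\le c$ on a subset of $V$ of measure at least $1$.

The Poincaré inequality on smooth bounded domains now bounds $(g_n)$ in $W^{1,r}_{\rm loc}$. By Rellich's theorem a subsequence converges a.e. to some $g$. Fatou's lemma and weak lower semicontinuity show that $g$ has cost at most $L$. Taking $f_n=f$ gives attainment.

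The first part of (c) follows from (b). For the second, a minimizer $g$ satisfies a.e.

$$(|\nabla g|/\lambda)^t\le(|\nabla g|/\lambda)^r\mathbf 1_{\{|\nabla g|>\lambda\}}+\mathbf 1_{\{f\ne g\}}+(|\nabla f|/\lambda)^p.\qquad\square$$

**Lemma 2.2.** *Let $1<p<r\le\infty$ and $a\ge2$. Suppose that $\|h_k\|_1\le a^kc_k$ and $\|h_k\|_r\le a^kc_k^{1/r}$ for $k\in\mathbb Z$. Then*

$$\Big\|\sum_k|h_k|\Big\|_p^p\le C\sum_ka^{kp}c_k,$$

*where $C=C(p,r)$ is locally bounded in $p$.*

*Proof.* If $r=\infty$, Hölder's inequality lets us replace it by $p+1$. Put $t_k=|h_k|/a^k$ and $S^p=\sum a^{kp}(t_k+t_k^r)$, so that $\int S^p\le2\sum a^{kp}c_k$. Where $0<S<\infty$,

$$\sum_{a^k>S}a^kt_k\le S^{1-p}\sum_k a^{kp}t_k\le S,\qquad \sum_{a^k\le S}a^kt_k\le\sum_{a^k\le S}a^k(S/a^k)^{p/r}\le\frac{S}{1-2^{p/r-1}}.\qquad\square$$

**Notation.** Given $f$ and $r$, write $e_k=E_r(f,2^k)$ and let $g_k$ be a minimizer. If $f\in\mathcal S_r$, we truncate $g_k$ at $\pm\|f\|_\infty$, so that $g_k\in\mathcal S_r$. The competitors $0$ and $f$ give

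$$e_k\le\min\big(\mu\{f\ne0\},\,2^{-kr}\|\nabla f\|_r^r\big).\tag{2.1}$$

Define $w_k$ by

$$\nabla g_k=\mathbf 1_{\{|\nabla f|\le2^k\}}\nabla f+w_k.$$

Then $|w_k|\le|\nabla g_k|+2^k$. Also $w_k$ vanishes off $\{f\ne g_k\}\cup\{|\nabla g_k|>2^k\}$, a set of measure at most $e_k$. Hence

$$\|w_k\|_r\le2^{k+1}e_k^{1/r},\qquad\|w_k\|_1\le2^{k+1}e_k.\tag{2.2}$$

The differences $a_k=g_{k+1}-g_k$ satisfy

$$\mu\{a_k\ne0\}\le2e_k,\qquad\|\nabla a_k\|_r\le3\cdot2^ke_k^{1/r}.\tag{2.3}$$

## 3. Proof of Theorem B

Let $f\in C_c^\infty(M)$. Let $N$ be a large integer with $1<p-1/N$ and $p+1/N<r$. Constants in this proof do not depend on $N$.

Fix $k$ and write $f=u+v+z$, where, with sums over $N<j\le2N$,

$$u=\frac1N\sum_j(g_{k+j}-g_{k-j}),\qquad v=\frac1N\sum_jg_{k-j},\qquad z=\frac1N\sum_j(f-g_{k+j}).$$

Put $\lambda=2^k/3$ and $y_i=2^{ip}e_i$. Using the competitor $0$ for $z$ and the competitor $v$ for $v$, we get

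$$2^{kp}E_r(z,\lambda)\le\sum_j2^{-jp}y_{k+j},\qquad 2^{kp}E_r(v,\lambda)\le3^r\sum_j2^{-j(r-p)}y_{k-j}.$$

If $r=\infty$, the second estimate is replaced by $E_\infty(v,\lambda)=0$.

Let $W_k=\{2^{k-2N}<|\nabla f|\le2^{k+2N}\}$. By the definition of $w_i$,

$$|\nabla u|\le\mathbf 1_{W_k}|\nabla f|+\frac1N\sum_{|i-k|\le2N}|w_i|.$$

Apply $(CZ_{p,r})$ to $u\in\mathcal S_r\subset W^{1,p}$, and estimate the last sum by (2.2) and Lemma 2.2. The exponential factors above are at most $CN^{-p}$. Thus Lemma 2.1(a) gives

$$y_k\le C\int_{W_k}|\nabla f|^p\,d\mu+CN^{-p}\sum_{|i-k|\le2N}y_i.\tag{3.1}$$

Let $|s-p|\le1/N$. The sum $\Sigma=\sum2^{ks}e_k$ is finite by (2.1). We have $2^{k(s-p)}\le4|\nabla f|^{s-p}$ on $W_k$, and $2^{k(s-p)}\le4\cdot2^{i(s-p)}$ for $|i-k|\le2N$. Multiplying (3.1) by $2^{k(s-p)}$ and summing over $k$ gives

$$\Sigma\le CN\|\nabla f\|_s^s+CN^{1-p}\,\Sigma.$$

Since $p>1$, we can fix $N$ with $CN^{1-p}\le1/2$. This proves (1.4) for test functions, with $\varepsilon=1/N$. Density, Lemma 2.1(b) and Fatou's lemma extend it to $W^{1,s}(M)$. $\square$

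## 4. Proof of Theorem C

Let $A=\Delta^{1/2}$. Its domain is $W^{1,2}(M)$, and $\|Af\|_2=\|\nabla f\|_2$. By subordination, $P_t=e^{-tA}$ has a nonnegative symmetric kernel of mass at most one.

**Lemma 4.1.** *For $f\in W^{1,2}(M)$ and $\lambda>0$,*

$$E_2(f,\lambda)\le2\lambda^{-2}\int\min\big(|Af|^2,\,2\lambda|Af|\big)\,d\mu.\tag{4.1}$$

*If $(R_r)$ holds for some $2<r<\infty$, then $E_r(f,\lambda)$ obeys the same bound up to a constant.*

*Proof.* Fix $\epsilon>0$. Put $F=(A+\epsilon)f$ and $\beta_n(t)=\max(-\lambda,\min(nt,\lambda))$. The function $t\mapsto nt-\beta_n(t)$ is $n$-Lipschitz, so

$$u\mapsto(A+\epsilon+n)^{-1}\big(F+nu-\beta_n(u)\big)$$

is a strict contraction of $L^2$. Its fixed point $u_n$ satisfies

$$(A+\epsilon)u_n+G_n=F,\qquad G_n=\beta_n(u_n).$$

For $u\in L^2$, symmetry gives

$$\langle u-P_tu,\beta_n(u)\rangle=\tfrac12\iint\big(u(x)-u(y)\big)\big(\beta_n(u(x))-\beta_n(u(y))\big)P_t(x,y)+\int u\beta_n(u)(1-P_t1)\ge0.$$

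Dividing by $t$ and letting $t\to0$ gives $\langle Au_n,G_n\rangle\ge0$. Therefore $\|G_n\|_2^2\le\langle F,G_n\rangle$. Since $|G_n|\le\lambda$,

$$\|G_n\|_2^2\le\int(2FG_n-G_n^2)\le I_\epsilon:=\int\min(F^2,2\lambda|F|).$$

The function $v_n=f-u_n=(A+\epsilon)^{-1}G_n$ is bounded in $W^{1,2}$ uniformly in $n$, and

$$\|\nabla v_n\|_2^2\le I_\epsilon,\qquad\mu\{|f-v_n|>\lambda/n\}\le\mu\{|G_n|=\lambda\}\le\lambda^{-2}I_\epsilon.$$

A subsequence converges weakly and a.e. to some $g$. Then $\|\nabla g\|_2^2\le I_\epsilon$, and Fatou's lemma gives $\mu\{f\ne g\}\le\lambda^{-2}I_\epsilon$. Letting $\epsilon\to0$ proves (4.1).

For the last assertion, note that $Av_n=G_n-\epsilon(A+\epsilon)^{-1}G_n$, so $\|Av_n\|_r\le2\|G_n\|_r$. Under $(R_r)$ this gives $\|\nabla v_n\|_r^r\lesssim\lambda^{r-2}I_\epsilon$, and the bound passes to $g$. $\square$

The next lemma replaces the kernel estimates usually applied to the bad part. It holds for supports of any shape.

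**Lemma 4.2.** *If $b\in\mathcal S_2$, then $\|Ab\|_1\le2\,\mu\{b\ne0\}^{1/2}\|\nabla b\|_2$.*

*Proof.* Let $Z=\{b\ne0\}$. Positivity and $L^1$ contractivity give

$$\int_{M\setminus Z}|b-P_tb|\le\int_{M\setminus Z}P_t|b|\le\int_Z\big(|b|-P_t|b|\big).$$

For both $h=b$ and $h=|b|$ we have $\|h-P_th\|_2\le t\|Ah\|_2=t\|\nabla b\|_2$. Cauchy–Schwarz on $Z$ therefore gives $\|b-P_tb\|_1\le2t\,\mu(Z)^{1/2}\|\nabla b\|_2$. Since $t^{-1}(b-P_tb)\to Ab$ in $L^2$, Fatou's lemma finishes the proof. $\square$

**Proof of (a).** For $1<p<2$ and $t\ge0$,

$$\sum_k2^{k(p-2)}\min(t^2,2^{k+1}t)\lesssim t^p.$$

So (4.1) bounds the right side of (1.5) by the left side.

Conversely, (2.3) and Lemma 4.2 give $\|Aa_k\|_2\lesssim2^ke_k^{1/2}$ and $\|Aa_k\|_1\lesssim2^ke_k$. By (2.1), as $n\to\infty$,

$$\|Ag_{-n}\|_2^2\le4^{-n}\mu\{f\ne0\}\to0,\qquad\|A(f-g_n)\|_1\le4e_n^{1/2}\|\nabla f\|_2\to0.$$

Telescoping gives $|Af|\le\sum_k|Aa_k|$ a.e. Lemma 2.2 now proves the other inequality.

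**Proof of (b).** Theorem B and (a) give $1\Rightarrow2$. The implications $2\Rightarrow3\Rightarrow4$ are immediate. For $4\Rightarrow1$, use (4.1) and the layer-cake estimate

$$\int\min(F^2,2\lambda|F|)\lesssim\lambda^{2-p}\|F\|_{L^{p,\infty}}^p\qquad(1<p<2).$$

**Proof of (c).** By Lemma 4.1, $(R_s)$ implies $(CZ_{2,s})$.

Conversely, assume $(CZ_{2,r})$. By Lemma 2.1(c) we may take $r<\infty$. Let $s=2+\delta$ with $\delta>0$ small. Theorem B and Lemma 2.1(c) give $(CZ_{s',2})$. Then Theorem B and (a) give

$$\|A\varphi\|_{s'}\le C_\delta\|\nabla\varphi\|_{s'}\qquad(\varphi\in\mathcal S_2).\tag{4.2}$$

Take $f\in C_c^\infty(M)$ with $\|\nabla f\|_s=1$, and the minimizers $g_k$ for $E_r$. Put $c_k=2^{k\delta}-2^{(k-1)\delta}\le\delta2^{k\delta}$ and

$$\varphi_n=\sum_{|k|\le n}c_k(f-g_k)\in\mathcal S_2.$$

Then $\nabla\varphi_n=m_n\nabla f-\sum_{|k|\le n}c_kw_k$, where $m_n=\sum_{|k|\le n}c_k\mathbf 1_{\{|\nabla f|>2^k\}}$. The functions $m_n$ increase to a limit between $(|\nabla f|/2)^\delta$ and $|\nabla f|^\delta$.

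By (2.2), Lemma 2.2 with $a=2^{s-1}$, and (1.4),

$$\Big\|\sum c_k|w_k|\Big\|_{s'}\le C\delta\Big(\sum2^{ks}e_k\Big)^{1/s'}\le C\delta,$$

with $C$ independent of small $\delta$. Fix $\delta$ so small that $2^{-\delta}-C\delta>1/2$. Then $\|\nabla\varphi_n\|_{s'}\le2$, and by (4.2), for large $n$,

$$\tfrac12\le\int\nabla f\cdot\nabla\varphi_n=\int Af\,A\varphi_n\le2C_\delta\|Af\|_s.$$

Thus $\|\nabla f\|_s\lesssim\|Af\|_s$ on $C_c^\infty(M)$.

Since $C_c^\infty(M)$ is a core for $\Delta$ on $L^s$ [17], this inequality extends to $f=\int_{1/R}^RP_th\,dt$ with $h\in L^2\cap L^s$. Here $Af=P_{1/R}h-P_Rh$, and letting $R\to\infty$ gives $(R_s)$. $\square$

## 5. Proof of Theorem D

The ball decomposition plainly implies $(CZ_{p,r})$. For the converse, let $f\in W^{1,p}(M)$ and normalize $\alpha=1$. Theorem B gives $\sum2^{kp}e_k\lesssim\|\nabla f\|_p^p$. Set

$$Z=\bigcup_{k\ge0}\{f\ne g_k\},\qquad U=\{\mathcal M\mathbf 1_Z>\eta\},\qquad\delta(x)=\operatorname{dist}(x,M\setminus U),$$

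where $\eta\in(0,1)$ is a small constant. The open set $U$ contains $Z$ up to a null set, and $\mu(U)\lesssim\|\nabla f\|_p^p$.

**Claim.** If $a=0$ a.e. off $Z$ and $\nabla a\in L^r$, then $\|a/\delta\|_{L^r(U)}\lesssim\|\nabla a\|_r$.

If $r=\infty$, the Lipschitz representative of $a$ vanishes on $M\setminus U$, because $Z$ has density at most $\eta$ in every ball meeting that set. The claim follows.

Let $2\le r<\infty$. Conditions (D) and (DUE) imply the relative Faber–Krahn inequality [9]: there is $\beta>0$ such that, for Sobolev functions $u$ compactly supported in a ball $B$,

$$\|u\|_2\lesssim r_B\big(\mu\{u\ne0\}/\mu(B)\big)^\beta\|\nabla u\|_2.$$

Applying this to $|u|^{r/2}$ and using Hölder's inequality gives the same estimate in $L^r$.

By truncation we may assume that $a$ is bounded. Let $\delta_\epsilon=\delta+\epsilon$. Choose balls $B_j=B(x_j,\delta_\epsilon(x_j)/2)$ of bounded overlap whose halves cover $M$. Each $4B_j$ meets $M\setminus U$, so $\mu(Z\cap B_j)\lesssim\eta\,\mu(B_j)$. Apply the $L^r$ Faber–Krahn inequality to $a$ times a cutoff for $B_j$, and sum over $j$:

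$$\|a/\delta_\epsilon\|_r\le C\eta^\beta\big(\|\nabla a\|_r+\|a/\delta_\epsilon\|_r\big).$$

The left side is finite. For small $\eta$ we absorb the last term and let $\epsilon\to0$. This proves the claim.

Put $g=g_0$ and $b=f-g_0$. By Borel–Cantelli, $b=\sum_{k\ge0}a_k$ a.e. The claim, (2.3), Hölder's inequality and Lemma 2.2 give $\|b/\delta\|_{L^p(U)}\lesssim\|\nabla f\|_p$. Also $\|\nabla b\|_p\le\|\nabla f\|_p+e_0^{1/p}$. Hence $H=|\nabla b|+\mathbf 1_U|b|/\delta$ satisfies $\|H\|_p\lesssim\|\nabla f\|_p$. Moreover $\|\nabla g\|_r\le e_0^{1/r}\lesssim\|\nabla f\|_p^{p/r}$.

Let

$$\Omega=U\cup\{\mathcal M_pH>1\}\cup\{\mathcal M_r|\nabla g|>1\},$$

omitting the last set if $r=\infty$. Then $\mu(\Omega)\lesssim\|\nabla f\|_p^p$. Take a Whitney cover $(Q_i)$ of $\Omega$ with a partition of unity $(\chi_i)$, and put $b_i=\chi_ib$.

On $Q_i$ we have $\delta\le\operatorname{dist}(\cdot,M\setminus\Omega)\lesssim r_{Q_i}$, so $|\nabla b_i|\lesssim H$. A fixed dilate of $Q_i$ meets $M\setminus\Omega$, so $\langle H\rangle_{p,Q_i}+\langle\nabla g\rangle_{r,Q_i}\lesssim1$. All the estimates in (1.1) follow. $\square$

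## 6. Proof of Theorem A

Put $\theta=1/q-1/r$ and $D=\log_2C_D$. Let $W_c^{1,r}$ denote the compactly supported functions in $W^{1,r}$. We use only the following hypothesis.

**(H)** For every $t>0$ and $f\in W_c^{1,r}$ there is $v\in W^{1,r}_{\rm loc}$ such that, for all balls $B$ of radius $t$,

$$t^{-1}\langle f-v\rangle_{q,B}+\langle\nabla v\rangle_{r,B}\le C_0\,[\,|\nabla f|+\sigma|f|\,]_B.$$

To derive (H) from (1.2), take a maximal $t$-separated set $(x_i)$ and the balls $Q_i=B(x_i,2t)$. Take a subordinate partition of unity with $|\nabla\chi_i|\lesssim1/t$, and put $v=\sum\chi_iA_{Q_i}f$. Then $f-v=\sum\chi_i(f-A_{Q_i}f)$ and

$$\nabla v=\sum\chi_i\nabla A_{Q_i}f+\sum(A_{Q_i}f-A_{12B}f)\nabla\chi_i.$$

Boundedly many $Q_i$ meet $B$, and for these $4Q_i\subset12B\subset8Q_i$. Applying (1.2), with the last estimate used along the chain $Q_i,2Q_i,4Q_i,12B$, gives (H).

Unless indicated otherwise, constants below depend only on $q,r,C_0,C_D$ and $\dim M$. Let $T(s)=\max(0,\min(s,1))$. Call a ball $B$ of radius $\rho$ *$\Pi$-good* if

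$$\|f-f_B\|_{L^q(B)}\le\Pi\rho\,\|\nabla f\|_{L^q(\Pi B)}\qquad(f\in W^{1,q}_{\rm loc}).$$

The key point of the next two lemmas is that their constants do not depend on $\Pi$.

### Step 1. A Faber–Krahn inequality

**Lemma 6.1.** *There are $\gamma,\delta_0,C>0$, and for each $\Pi\ge1$ a number $\rho_1(\Pi)>0$, with the following property. Let $B$ be a $\Pi$-good ball of radius $\rho$ with $\sigma\rho\le\rho_1(\Pi)$. If $0\le u\in W_c^{1,r}$ vanishes off $B$ and $\delta:=\mu\{u>0\}/\mu(B)\le\delta_0$, then*

$$\|u\|_q\le C\delta^\gamma\rho\,\|\nabla u\|_q.$$

*Proof.* Assume $\delta>0$. Put $L=\delta^{-\theta/(D+1)}$ and $\kappa=L^{-1/2}=\delta^\gamma$. For small $\delta_0$ we have $L\ge2$.

We construct nonnegative $u_j\in W_c^{1,r}$ vanishing off $B_j=2^jB$, starting with $u_0=u$. Write

$$m_j=\mu\{u_j>0\},\qquad X_j=\|\nabla u_j\|_q+\sigma\|u_j\|_q.$$

If $u_j=0$, put $u_{j+1}=0$. Otherwise apply (H) to $u_j$ with $t=2^j\rho/L$, obtaining $v$.

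Cover $B_{j+1}$ by boundedly overlapping balls $Q_i$ of radius $t$ centred in $B_{j+1}$. With $h=|\nabla u_j|+\sigma u_j$, we have on $Q_i$

$$[h]_{Q_i}^q\le\min\big(\mathcal M(h^q),\ CL^DX_j^q/\mu(B_j)\big).$$

By the weak $(1,1)$ bound, the integral of this minimum over $3B_j$ is at most $CX_j^q\log L$. Summing (H) over the $Q_i$ therefore gives

$$\|u_j-v\|_{L^q(B_{j+1})}\le C_1\kappa2^j\rho X_j,\qquad\|\nabla v\|_{L^r(B_{j+1})}\lesssim L^D\mu(B)^{-\theta}X_j.\tag{6.1}$$

Let $\chi$ be a cutoff equal to $1$ on $B_j$ and $0$ off $B_{j+1}$, with $|\nabla\chi|\le(2^j\rho)^{-1}$. Define

$$u_{j+1}=\chi\,(v-\epsilon_j)_+,\qquad\epsilon_j=(2^j/m_0)^{1/q}\,C_1\kappa2^j\rho X_j.$$

Chebyshev's inequality gives $m_{j+1}\le m_j+2^{-j}m_0$, so $m_j\le3m_0$ for all $j$. Since $u_j=0$ off $B_j$, (6.1) yields

$$\|u_{j+1}-u_j\|_q\le\|u_j-v\|_{L^q(B_{j+1})}+\epsilon_jm_j^{1/q}\lesssim\kappa4^j\rho X_j$$

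and

$$\|\nabla u_{j+1}\|_q\le\frac{\|u_j-v\|_{L^q(B_{j+1})}}{2^j\rho}+m_{j+1}^\theta\|\nabla v\|_{L^r(B_{j+1})}\le C(\kappa+L^D\delta^\theta)X_j\le C_2\kappa X_j.$$

Choose $\delta_0\le1/6$ so small that $C_2\kappa\le1/16$. Let $J\ge1$ be minimal with $16^{J-1}\ge\Pi$, and put $Y=\max_{j\le J}\|u_j\|_q$. By induction,

$$X_j\le16^{-j}\|\nabla u\|_q+2\sigma Y\qquad(j\le J).$$

The function $u_J$ vanishes on at least half of the $\Pi$-good ball $B$. Hence

$$\|u_J\|_{L^q(B)}\le3\Pi\rho\|\nabla u_J\|_q\lesssim\Pi\rho\kappa X_{J-1}.$$

As $u$ vanishes off $B$, we obtain

$$Y\le\|u_J\|_{L^q(B)}+2\sum_{j<J}\|u_{j+1}-u_j\|_q\le C\kappa\rho\|\nabla u\|_q+C(\Pi+4^J)\,\sigma\rho\,Y.$$

Choose $\rho_1(\Pi)$ so that the last term is at most $Y/2$. $\square$

**Lemma 6.2.** *There is $0<\delta_1\le1/(4C_D^2)$ with the following property. Let $B$ have radius $\rho$, let $2B$ be $\Pi$-good, and let $2\sigma\rho\le\rho_1(\Pi)$. If $u\in W^{1,r}_{\rm loc}$, $0\le u\le1$, and $\mu(2B\cap\{u>0\})\le\delta_1\mu(2B)$, then*

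$$\mu(B\cap\{u=1\})\le\rho^q\int_{2B}|\nabla u|^q\,d\mu.$$

*Proof.* Take $\delta_1\le\delta_0$. Put $B_j=(1+2^{-j})B$, $\ell_j=1-2^{-j}$, and

$$y_j=\mu(B_j\cap\{u>\ell_j\})/\mu(2B),\qquad Y=\rho^q\langle\nabla u\rangle_{q,2B}^q.$$

Apply Lemma 6.1 on $2B$ to $(u-\ell_j)_+$ times a cutoff between $B_{j+1}$ and $B_j$. This gives

$$y_{j+1}\le C4^{jq}y_j^{\gamma q}(Y+y_j).$$

If the conclusion fails, then $\inf_jy_j>Y$, so $y_{j+1}\le2C4^{jq}y_j^{1+\gamma q}$. For $\delta_1$ small enough, induction gives $y_j\le\delta_14^{-j/\gamma}\to0$. This is a contradiction. $\square$

### Step 2. Reduction to split balls

Call a ball $B$ of radius $\rho$ *$\tau$-split* if there is $f\in W^{1,r}_{\rm loc}$ with $0\le f\le1$ such that

$$\mu(B\cap\{f=0\})\ge\delta_1\mu(B),\qquad\mu(B\cap\{f=1\})\ge\delta_1\mu(B),\qquad\rho\,[\nabla f]_B\le\tau.$$

**Lemma 6.3.** *Let $B$ have radius $\rho$. If no ball of radius at most $\rho/50$ centred in $2B$ is $\tau$-split, then $B$ is $\Pi(\tau)$-good.*

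*Proof.* Constants in this proof may depend on $\tau$. By density it suffices to treat locally Lipschitz $f$.

Let $Q$, of radius $s$, be a ball that is not $\tau$-split. Let $c_-$ be the least $c$ with $\mu(Q\cap\{f\le c\})\ge\delta_1\mu(Q)$. Let $c_+$ be the greatest $c$ with $\mu(Q\cap\{f\ge c\})\ge\delta_1\mu(Q)$. If $c_+>c_-$, testing with $T((f-c_-)/(c_+-c_-))$ gives

$$c_+-c_-\le\tau^{-1}s\,[\nabla f]_Q.$$

Since $\delta_1\le1/(4C_D^2)$, every median of $f$ on $Q$, or on a ball of radius $s/2$ inside $Q$, lies in $[c_-,c_+]$.

For $x,y\in B$, put $s=d(x,y)/100$. Compare medians along points spaced $s/2$ apart on a minimizing geodesic from $x$ to $y$; this geodesic lies in $2B$. Then compare them along the balls $B(x,2^{-j}s)$ and $B(y,2^{-j}s)$. By doubling,

$$|f(x)-f(y)|\lesssim\rho\,\big(\mathcal M_q|\nabla f|(x)+\mathcal M_q|\nabla f|(y)\big).\tag{6.2}$$

To localize this, normalize $f(x)=0$ and $f(y)=1$. Apply (6.2) to $\chi T(f)$, where $\chi=1$ on $B$, $\chi=0$ off $\Lambda B$, and $|\nabla\chi|\le2/(\Lambda\rho)$. For large $\Lambda=\Lambda(\tau)$ the cutoff term is absorbed. So (6.2) holds with $|\nabla f|$ replaced by $\mathbf 1_{\Lambda B}|\nabla f|$.

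Suppose $u\ge0$ is locally Lipschitz and vanishes on half of $B$. By the weak $(1,1)$ bound, it has a zero $y\in B$ with $\mathcal M_q(\mathbf 1_{\Lambda B}|\nabla u|)(y)\lesssim\langle\nabla u\rangle_{q,\Lambda B}$. Hence $u\lesssim\rho\,\mathcal M_q(\mathbf 1_{\Lambda B}|\nabla u|)$ on $B$, and

$$\lambda^q\mu(B\cap\{u\ge\lambda\})\lesssim\rho^q\int_{\Lambda B}|\nabla u|^q.$$

Let $m$ be a median of $f$ on $B$. Apply this with $u=\min\big(((f-m)_\pm-2^k)_+,2^k\big)$ and $\lambda=2^k$, and sum over $k\in\mathbb Z$. We get $\|f-m\|_{L^q(B)}\lesssim\rho\|\nabla f\|_{L^q(\Lambda B)}$, which proves the lemma. $\square$

### Step 3. There are no split balls

**Lemma 6.4.** *There are $\tau,\rho_0>0$ such that no ball of radius $\rho$ with $\sigma\rho\le\rho_0$ is $\tau$-split.*

*Proof.* We will choose $\eta\in(0,1/4]$, then $\tau$, and finally $\rho_0=\min\big(\tau,\rho_1(\Pi(\tau))/8\big)$. Implicit constants do not depend on $\eta$ or $\tau$.

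*A minimal split ball.* Suppose a $\tau$-split ball $B$ with $\sigma\rho\le\rho_0$ exists. If a ball of at most half its radius, centred in $20B$, is $\tau$-split, replace $B$ by that ball, and repeat. The centres stay in a compact set. Sufficiently small balls centred there satisfy the Poincaré inequality with a constant $C(q,\dim M)$, so they are not $\tau$-split when $\tau$ is small. The process therefore stops.

We may thus assume that no ball of radius at most $\rho/2$ centred in $20B$ is $\tau$-split. By Lemma 6.3, all balls centred in $B$ of radius at most $8\rho$ are $\Pi(\tau)$-good. So Lemma 6.2 applies to all balls centred in $B$ of radius at most $4\rho$.

Let $f$ witness that $B$ is $\tau$-split. After multiplying by a slowly varying cutoff, we may assume that $f\in W_c^{1,r}$ and $\rho[\nabla f]_B\le2\tau$.

*A thin transition layer.* Divide $(0,1)$ into $\lceil1/\delta_1\rceil$ equal open intervals. One of them, $I$, satisfies $\mu(8B\cap\{f\in I\})\le\delta_1\mu(8B)$. Let $[c,c']$ be its middle third. Let $\psi$ be the trapezoidal function equal to $1$ on $[c,c']$ and $0$ off $I$. Put $f_1=T((f-c)/(c'-c))$. Lemma 6.2, applied to $\psi(f)$ on $4B$, gives

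$$\mu(4B\cap\{0<f_1<1\})\lesssim\tau^q\mu(B).$$

Also $\rho[\nabla f_1]_B\lesssim\tau$, and $f_1=f$ wherever $f\in\{0,1\}$.

*Smoothing.* Apply (H) to $f_1$ with $t=4\rho$. Since $\sigma\rho\le\tau$, we get $v$ with

$$\langle v-f_1\rangle_{q,4B}+\rho\langle\nabla v\rangle_{r,4B}\lesssim\tau.$$

Let $\chi$ be a cutoff equal to $1$ on $3B$ and $0$ off $4B$. Put

$$f_2=T\big(3f_1+3\chi(v-f_1)-1\big),\qquad Z=4B\cap\big(\{0<f_1<1\}\cup\{|v-f_1|>\tfrac13\}\big).$$

Then $\rho[\nabla f_2]_B\lesssim\tau$ and $\mu(Z)\lesssim\tau^q\mu(B)$. On $4B\setminus Z$ we have $f_2=f_1\in\{0,1\}$. On $3B$ we therefore have $|\nabla f_2|\le3|\nabla v|\mathbf 1_Z$, and Hölder's inequality gives the gain

$$\rho\langle\nabla f_2\rangle_{q,3B}\lesssim\tau^{1+q\theta}.$$

For $x\in B$, write $Q_x=B(x,\eta\rho)$. A dilate of $Q_x$ either lies in $3B$ or is comparable to a dilate of $B$. Hence

$$\rho[\nabla f_2]_{Q_x}\lesssim\tau+\eta^{-D}\tau^{1+q\theta}\lesssim\tau,\tag{6.3}$$

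provided $\tau^{q\theta}\le\eta^D$.

*A smaller split ball.* Let $F_i=\{f_2=i\}$ for $i=0,1$. For small $\tau$, each $F_i$ has density at least $\delta_1/2$ in $B$. Cover $B$ by boundedly overlapping balls $Q_x$. Then each $F_i$ has density at least $2a$ in some $Q_x$, where $a\in(0,1/4]$ does not depend on $\eta$ or $\tau$.

The density of $F_1$ in $Q_x$ is continuous in $x$, and $B$ is connected. So it lies in $[2a,1-2a]$ for some $Q=Q_x$. The density of $Z$ in $Q$ is $O(\eta^{-D}\tau^q)$, hence at most $a$ for small $\tau$. Thus both $F_0$ and $F_1$ have density at least $a$ in $Q$.

Suppose $\{f_2>2/3\}$ had density at most $\delta_1$ in $2Q$. Lemma 6.2 for $T(3f_2-2)$, together with (6.3), would give $a\lesssim\tau^q$. This is false for small $\tau$. The same argument with $T(1-3f_2)$ shows that $\{f_2<1/3\}$ has density greater than $\delta_1$ in $2Q$.

By (6.3), the function $T(3f_2-1)$ now shows that $2Q$ is $C_3\eta\tau$-split, with $C_3$ independent of $\eta$ and $\tau$. Choose $\eta=\min(1/4,1/C_3)$. Then $2Q$ is $\tau$-split, is centred in $B$, and has radius at most $\rho/2$. This contradicts minimality. $\square$

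**End of the proof of Theorem A.** Lemmas 6.3 and 6.4 give (1.3). Applying it to $(f-m)_\pm^{p/q}$, with $m$ a median, gives (1.3) for every exponent $p\ge q$.

The mean values $A_Qf=f_Q$ therefore satisfy (1.2) with $(q,r)$ replaced by $(p,\infty)$. When $\sigma=1$, balls of radius above $\rho_0$ are handled by the term $|f|$. The known decomposition for mean values ([2, 3]; the case $r=\infty$ of [4]) then gives the $(p,\infty)$ ball decomposition.

Finally, on a complete doubling space, an $L^q$ Poincaré inequality on all balls with $q>1$ implies one for a smaller exponent ([14], together with [10]). This gives the last assertion. $\square$

## 7. An example

Fix $1<\nu<2$. Let $M=\mathbb R\times\mathbb S^1$ with metric $dx^2+w(x)^2d\phi^2$, where $w=(1+x^2)^{(\nu-1)/2}$. This surface has quadratic curvature decay, satisfies volume comparison, and has relatively connected ends. It therefore satisfies (D) and (DUE) [5, Theorem 2.4].

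**The hypotheses of [4] fail for $q<\nu$.** Balls of large radius $R$ about a fixed point have volume $\simeq R^\nu$. The function $T(x)$ violates (1.3) on these balls when $q<\nu$. By Theorem A, no operators satisfy (1.2) with $\sigma=0$ and $q<\nu$, for any $r>q$.

**The decomposition holds for $1<p<\nu$.** Under quadratic curvature decay, [12, Theorem A] gives

$$\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/(1+|x|)\|_p.$$

For $p<\nu$, the one-dimensional Hardy inequality on each end bounds the last term by $C\|\nabla f\|_p$. So $(RR_p)$ holds, and Theorem D gives the $(p,2)$ ball decomposition.

**It fails at $p=\nu$.** Let $f_R$ be $0$ for $x\le1$, $\log x/\log R$ on $[1,R]$, $1$ on $[R,2R]$, and $(1-\log(x/2R)/\log R)_+$ for $x\ge2R$. Then $\|\nabla f_R\|_\nu^\nu\simeq(\log R)^{1-\nu}$.

Suppose $\mu\{f_R\ne g\}\le cR^\nu$ with $c$ small. For at least half of the angles $\phi$, the function $g(\cdot,\phi)$ takes both values $0$ and $1$ on $[-2R,2R]$. Cauchy–Schwarz gives

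$$\|\nabla g\|_2^2\gtrsim\Big(\int_{-2R}^{2R}\frac{dx}{w}\Big)^{-1}\simeq R^{\nu-2}.$$

Hence $E_2(f_R,1/R)\gtrsim R^\nu$, whereas $(CZ_{\nu,2})$ would bound it by $CR^\nu(\log R)^{1-\nu}$.

Thus the neighbourhood of $p$ in Theorem B cannot in general be replaced by the interval $[p,r)$. By Theorem C, $(RR_\nu)$ also fails. In particular, for $\nu<2$ the exponent $p=\nu$ must be excluded from the corollary on quadratic curvature decay in [8]. For a critical failure in the setting of Grushin operators, see [13].
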